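\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ol}{\overline}

\title[Regularity in codimension one for directing modules]%
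  {A short proof of regularity in codimension one \\
   for orbit closures of directing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Bobi\'nski's theorem that the singular locus
of the orbit closure of a directing module has codimension at least
two. It rests on a statement valid for every irreducible component of
every module variety: among the direct sums $U \oplus V$ which lie in
the component and satisfy $\Ext^1 (U, V) = 0$, a general one is a
regular point of the component.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of arbitrary
characteristic. Algebras and their (left) modules are
finite-dimensional. Varieties may be reducible, their points are
closed points, and locally closed subsets carry the reduced structure.

\section*{Introduction and the main result}

The modules of dimension vector $\bd$ over an algebra $\Lambda$ are
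parameterized by an affine variety $\md_\Lambda^{\bd} (k)$, in which
the isomorphism class of a module $M$ is an orbit $\calO (M)$ of a
product $\GL_{\bd} (k)$ of general linear groups. An irreducible
variety is called regular in codimension one if its singular locus has
codimension at least two. Zwara proved that $\ol{\calO (M)}$ is
regular along every orbit of codimension one~\cite{Zwara2005}, and
also that it can fail to be regular in codimension one, even for the
Kronecker quiver~\cite{Zwara2003}. Directing modules, whose definition
is recalled in Section~\ref{sect_direct}, behave better. Bobi\'nski
and Zwara~\cite{BobinskiZwara2006} showed that $\ol{\calO (M)}$ is
normal for an indecomposable directing module $M$ over a tame algebra,
and Bobi\'nski~\cite{Bobinski2009} obtained the following theorem,
which we prove anew.

\begin{maintheorem}
For every algebra $\Lambda$ and every directing $\Lambda$-module $M$,
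the variety $\ol{\calO (M)}$ is regular in codimension one.
\end{maintheorem}

The proof in~\cite{Bobinski2009} estimates tangent spaces. After a
reduction to tilted algebras, a general point of the boundary
$\ol{\calO (M)} \setminus \calO (M)$ is written as $U \oplus V$ for an
exact sequence $0 \to U \to M \to V \to 0$, by means of Zwara's
results on degenerations~\cite{Zwara2000}. The estimate then comes
from a scheme of pairs of modules with prescribed dimensions of $\Hom$
and $\Ext^1$, whose tangent spaces are described by Yoneda products in
$\Ext^2$. Some of these arguments were later corrected by Bobi\'nski
and Zwara~\cite{BobinskiZwara2016}. Their regularity
criterion~\cite[Corollary~3.2]{BobinskiZwara2016} uses a transversal
slice in addition to the exact sequence and the tangent space
calculation.

Our proof needs neither the exact sequence nor the tangent space
calculation, and it uses no tilting theory. Section~\ref{sect_direct}
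contains the only lemma on directing modules that we require. In
Section~\ref{sect_var} we fix coordinates on module varieties and list
the standard facts which we quote. Section~\ref{sect_sum} is devoted
to the statement on direct sums from the abstract, and the theorem is
deduced in Section~\ref{sect_proof}.

Here is the idea. Let $\calX$ be an irreducible component of a module
variety and $\calS$ the variety of pairs $(U, V)$ with
$U \oplus V \in \calX$ and $\Ext_\Lambda^1 (U, V) = 0$. A suitable
slice of $\calX$ through such a direct sum consists of block
triangular matrices, whose diagonal blocks again form a pair in
$\calS$. Over a small open subset of $\calS$, all block triangular
modules form a vector bundle with a smooth irreducible base. Since
$\calX$ is a maximal irreducible subset, the slice must be the whole
bundle, so it is smooth. We never need to know the equations or the
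dimension of $\calS$.

Several ingredients come from earlier work. The plan of splitting a
general boundary point into two summands is that
of~\cite{Bobinski2009}, and Lemma~\ref{lemm_direct} is an elementary
substitute for the results of Bakke~\cite{Bakke1988} used there. The
slice, an instance of Slodowy's
construction~\cite[Section~5.1]{Slodowy1980}, and its triangular shape
are found in~\cite[Proposition~3.1]{BobinskiZwara2016}. We prove what
we need about it, replacing their argument with curves by linear
algebra. Bundles of block triangular modules were used to construct
irreducible components by Crawley-Boevey and
Schr\"oer~\cite[Theorem~1.3 and Corollary~1.4]{CBS2002}. What we add
is the observation that at a general point of $\calS$ the slice and
the bundle coincide, and that this suffices for the theorem.

Unexplained notions of representation theory can be found
in~\cite{ASS2006}.

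\section{Preliminaries on directing modules} \label{sect_direct}

As in~\cite{Bobinski2009}, module varieties are defined in terms of
bound quivers, so from now on $\Lambda$ is the quotient of the path
algebra of a finite quiver $\Delta$ by an admissible ideal. We
identify a vertex $x \in \Delta_0$ with the corresponding idempotent
of $\Lambda$. The dimension vector of a module $N$ is
$\bdim N = (\dim_k x N)_{x \in \Delta_0}$, and $\tau$ denotes the
Auslander--Reiten translation.

For indecomposable modules $X$ and $Y$ we write $X \preceq Y$ if there
is a sequence $X = X_0 \to X_1 \to \cdots \to X_n = Y$, $n \geq 0$, of
nonzero maps between indecomposable modules. If $X$ is not projective,
then the almost split sequence ending in $X$ gives such a sequence
$\tau X \to * \to X$, so $\tau X \preceq X$. An indecomposable module
$X$ is a successor (predecessor) of a module $M$ if $M' \preceq X$
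(respectively, $X \preceq M'$) for some indecomposable direct summand
$M'$ of $M$. The module $M$, which need not be indecomposable, is
directing if there is no indecomposable nonprojective module $X$ such
that $\tau X$ is a successor of $M$ and $X$ is a predecessor of $M$
(see~\cite{HappelRingel1993}).

\begin{lemma} \label{lemm_direct}
Let $M$ be a directing module. Then $\Ext_\Lambda^1 (M, M) = 0$, and
every module $N$ with $\bdim N = \bdim M$ has a decomposition
$N = U \oplus V$ such that
\[
\Hom_\Lambda (M, U) = 0, \qquad \Ext_\Lambda^1 (U, V) = 0, \qquad
\Ext_\Lambda^2 (N, V) = 0.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a successor of $M$ and $X$ an indecomposable module with
$\Ext_\Lambda^1 (X, Y) \neq 0$. By the Auslander--Reiten
formula~\cite[Theorem~IV.2.13]{ASS2006}, this space is dual to a
quotient of $\Hom_\Lambda (Y, \tau X)$, so $\tau X$ is a successor of
$M$. Hence $X$ is a successor of $M$ and, as $M$ is directing, not a
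predecessor of $M$.

It follows at once that $\Ext_\Lambda^1 (M, M) = 0$. Decompose $N$
into indecomposable modules, let $V$ be the sum of those which are
successors of $M$, and let $U$ be the sum of the others. Then
$\Hom_\Lambda (M, U) = 0$, and $\Ext_\Lambda^1 (U, V) = 0$ by the
first paragraph.

Finally, choose an exact sequence $0 \to \Omega \to P \to N \to 0$,
where $P$ is a direct sum of projective modules $\Lambda x$ with
$x N \neq 0$. For these $x$ we have
$\Hom_\Lambda (\Lambda x, M) \simeq x M \neq 0$. Every indecomposable
direct summand of $\Omega$ has a nonzero map to one of these modules
$\Lambda x$, hence is a predecessor of $M$. By the first paragraph
again, $\Ext_\Lambda^2 (N, V) \simeq \Ext_\Lambda^1 (\Omega, V) = 0$.
\end{proof}

\section{Module varieties and extension groups} \label{sect_var}

For a dimension vector $\bd$ put
$k^{\bd} = \bigoplus_{x \in \Delta_0} k^{d_x}$, and let a vertex $x$
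act on $k^{\bd}$ as the projection onto $k^{d_x}$. For dimension
vectors $\bd'$ and $\bd''$, let $\bbV^{\bd', \bd''}$ be the space of
linear maps $k^{\bd'} \to k^{\bd''}$ which commute with the vertices,
and let $\bbA^{\bd', \bd''}$ be the space of linear maps
\[
Y : \rad \Lambda \to \Hom_k (k^{\bd'}, k^{\bd''}), \quad
a \mapsto Y_a,
\]
such that $Y_{x a y} = x Y_a y$ for all $a \in \rad \Lambda$ and
$x, y \in \Delta_0$. Then
\[
\md_\Lambda^{\bd} (k) = \{ W \in \bbA^{\bd, \bd} \mid
\text{$W_{a b} = W_a W_b$ for all $a, b \in \rad \Lambda$} \}.
\]
Restriction to the arrows identifies this variety with the usual
variety of representations of the bound quiver. The group
$\GL_{\bd} (k)$ of invertible elements of $\bbV^{\bd, \bd}$ acts on
$\bbA^{\bd, \bd}$ by $(g \cdot W)_a = g W_a g^{-1}$. Being connected,
it preserves every irreducible component of $\md_\Lambda^{\bd} (k)$.

For arbitrary $U \in \bbA^{\bd', \bd'}$ and
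$V \in \bbA^{\bd'', \bd''}$, not necessarily modules, we put
\[
\bbZ^{U, V} = \{ Y \in \bbA^{\bd', \bd''} \mid
\text{$Y_{a b} = V_a Y_b + Y_a U_b$ for all $a, b \in \rad \Lambda$}
\}.
\]
This is the kernel of a matrix whose entries are regular functions of
$(U, V)$. If $U$ and $V$ are modules, then we have the familiar
description
$\Ext_\Lambda^1 (U, V) \simeq \bbZ^{U, V} / \bbB^{U, V}$, where
\[
\bbB^{U, V} = \{ h U - V h \mid h \in \bbV^{\bd', \bd''} \}.
\]

If $\bd = \bd' + \bd''$, then we identify $k^{\bd}$ with
$k^{\bd'} \oplus k^{\bd''}$ and write the elements of
$\bbA^{\bd, \bd}$ as block matrices, the block diagonal ones being
denoted by $U \oplus V$. The off-diagonal blocks of the equations
$W_{a b} = W_a W_b$ show that
\begin{equation} \label{eq_blocks}
W = \begin{bmatrix} U & Z \\ Y & V \end{bmatrix}
\in \md_\Lambda^{\bd} (k)
\quad \Longrightarrow \quad
Y \in \bbZ^{U, V} \text{ and } Z \in \bbZ^{V, U}.
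\end{equation}
In the other direction, if $U$ and $V$ are modules, $Y = 0$ and
$Z \in \bbZ^{V, U}$, then $W$ is a module.

We quote the following standard facts.
\begin{enumerate}
\item[(F1)]
The dimensions of $\Hom_\Lambda (U, V)$ and $\Ext_\Lambda^1 (U, V)$
are upper semicontinuous functions on
$\md_\Lambda^{\bd'} (k) \times \md_\Lambda^{\bd''} (k)$
\cite[Lemma~4.3]{CBS2002}.

\item[(F2)]
If $M \in \md_\Lambda^{\bd} (k)$ and $\Ext_\Lambda^1 (M, M) = 0$, then
$\calO (M)$ is open, so $\ol{\calO (M)}$ is an irreducible component
of $\md_\Lambda^{\bd} (k)$ (Voigt's lemma, see~\cite{Gabriel1975}).

\item[(F3)]
If $N \in \md_\Lambda^{\bd} (k)$ and $\Ext_\Lambda^2 (N, N) = 0$, then
$N$ is a regular point of $\md_\Lambda^{\bd} (k)$~\cite{Geiss1996},
hence of the unique irreducible component containing it.

\item[(F4)]
A morphism of smooth varieties is smooth near any point at which its
differential is surjective. Smooth morphisms of schemes of finite type
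over $k$ are open and stable under base change. The source of such a
morphism is reduced (regular) at a point if and only if the target is
reduced (respectively, regular) at its image
\cite[\S\S 2.4, 17.3, 17.5, 17.11]{EGA}.
\end{enumerate}

\section{Direct sums in irreducible components} \label{sect_sum}

In this section we fix dimension vectors $\bd = \bd' + \bd''$ and an
arbitrary irreducible component $\calX$ of $\md_\Lambda^{\bd} (k)$.
The pairs $(U, V)$ with $U \oplus V \in \calX$ are pairs of modules
and form a closed subset of
$\bbA^{\bd', \bd'} \times \bbA^{\bd'', \bd''}$. By~(F1),
\[
\calS = \{ (U, V) \mid \text{$U \oplus V \in \calX$ and
$\Ext_\Lambda^1 (U, V) = 0$} \}
\]
is open in this closed subset.

\begin{proposition} \label{prop_sum}
Every nonempty open subset $\calS_0$ of $\calS$ contains a pair
$(U, V)$ such that $U \oplus V$ is a regular point of $\calX$.
\end{proposition}

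\begin{proof}
After shrinking $\calS_0$, we may assume that it is smooth and
irreducible and that $\dim_k \bbZ^{V, U}$ is constant on it. We fix
any $(U_0, V_0) \in \calS_0$ and show that $N = U_0 \oplus V_0$ is a
regular point of $\calX$.

Since $\Ext_\Lambda^1 (U_0, V_0) = 0$, we have
$\bbZ^{U_0, V_0} = \bbB^{U_0, V_0}$. Let $C$ be a linear complement of
this space in $\bbA^{\bd', \bd''}$. Choose an open neighbourhood
$\calU$ of $(U_0, V_0)$ in
$\bbA^{\bd', \bd'} \times \bbA^{\bd'', \bd''}$ such that, for all
$(U, V) \in \calU$,
\begin{enumerate}
\item[(a)] $\bbZ^{U, V} \cap C = 0$,
\item[(b)] if $U \oplus V \in \calX$, then $(U, V) \in \calS_0$.
\end{enumerate}
This is possible: (a) says that a linear map on $C$ depending
regularly on $(U, V)$ is injective, which is an open condition, and
$\calS_0$ is open among the pairs with $U \oplus V \in \calX$. Put
\begin{align*}
\calL & = \left\{ \begin{bmatrix} U & Z \\ Y & V \end{bmatrix}
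\;\middle|\; (U, V) \in \calU, \; Y \in C, \;
Z \in \bbA^{\bd'', \bd'} \right\},
\\
\calE & = \left\{ \begin{bmatrix} U & Z \\ 0 & V \end{bmatrix}
\;\middle|\; (U, V) \in \calS_0 \cap \calU, \;
Z \in \bbZ^{V, U} \right\}.
\end{align*}
Then $\calL$ is open in a linear subspace of $\bbA^{\bd, \bd}$, and
$N \in \calE \subset \calL \cap \md_\Lambda^{\bd} (k)$. As the kernel
of a map of constant rank between trivial bundles, $\calE$ is a vector
bundle over $\calS_0 \cap \calU$. Thus $\calE$ is smooth and
irreducible.

\emph{Step 1: $\calL$ is a transversal slice.} Write
$\bbV = \bbV^{\bd', \bd''}$ and consider
\[
\varphi : \bbV \times \calL \to \bbA^{\bd, \bd}, \quad
(h, W) \mapsto
\begin{bmatrix} 1 & 0 \\ h & 1 \end{bmatrix} W
\begin{bmatrix} 1 & 0 \\ -h & 1 \end{bmatrix}.
\]
We have
\[
\varphi (0, W) = W \qquad \text{and} \qquad \varphi (h, N) =
\begin{bmatrix} U_0 & 0 \\ h U_0 - V_0 h & V_0 \end{bmatrix}.
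\]
Since $C + \bbB^{U_0, V_0} = \bbA^{\bd', \bd''}$, the differential of
$\varphi$ at $(0, N)$ is surjective. By~(F4), near $(0, N)$ the scheme
$\varphi^{-1} (\calX)$ is smooth over $\calX$, and therefore reduced.
Its set of points is $\bbV \times (\calX \cap \calL)$, because $\calX$
is $\GL_{\bd} (k)$-invariant. Hence $\varphi$ restricts to a morphism
of varieties
\[
\psi : \bbV \times (\calX \cap \calL) \to \calX
\]
which is smooth near $(0, N)$.

\emph{Step 2: $\calX \cap \calL \subset \calE$.} Let
$W = \left[ \begin{smallmatrix} U & Z \\ Y & V \end{smallmatrix}
\right] \in \calX \cap \calL$. By~\eqref{eq_blocks} and~(a), we have
$Z \in \bbZ^{V, U}$ and $Y \in \bbZ^{U, V} \cap C = 0$. Conjugating
$W$ by
$\left[ \begin{smallmatrix} t & 0 \\ 0 & 1 \end{smallmatrix} \right]$,
we see that
$\left[ \begin{smallmatrix} U & t Z \\ 0 & V \end{smallmatrix}
\right] \in \calX$ for all nonzero $t \in k$. As $\calX$ is closed,
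$U \oplus V \in \calX$. Now~(b) gives $(U, V) \in \calS_0$, so
$W \in \calE$.

\emph{Step 3: $\calE \subset \calX$.} Smooth morphisms are open, so
the image of $\psi$ is dense in $\calX$. By Step~2, this image lies in
$\varphi (\bbV \times \calE)$, which is an irreducible subset of
$\md_\Lambda^{\bd} (k)$. The closure of this subset therefore contains
the irreducible component $\calX$, and so equals $\calX$. In
particular, $\calE = \varphi (\{ 0 \} \times \calE) \subset \calX$.

Steps~2 and~3 show that $\calX \cap \calL = \calE$. Thus the source of
$\psi$ is a smooth variety, and $N = \psi (0, N)$ is a regular point
of $\calX$ by Step~1 and~(F4).
\end{proof}

\section{Proof of the main result} \label{sect_proof}

Let $M \in \md_\Lambda^{\bd} (k)$ be directing. By
Lemma~\ref{lemm_direct} and~(F2), $\calX = \ol{\calO (M)}$ is an
irreducible component of $\md_\Lambda^{\bd} (k)$. The orbit
$\calO (M)$ is smooth and open in $\calX$, so the singular locus of
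$\calX$ is a closed subset of the boundary
$\calB = \calX \setminus \calO (M)$, which has codimension at least
one. It therefore suffices to show that every nonempty open subset
$\calV$ of $\calB$ contains a regular point of $\calX$. Indeed, the
singular locus is then nowhere dense in $\calB$, hence of codimension
at least two in $\calX$.

Take $N \in \calV$. By Lemma~\ref{lemm_direct}, we can write
$N = g \cdot (U_1 \oplus V_1)$, where $g \in \GL_{\bd} (k)$,
$U_1 \in \md_\Lambda^{\bd'} (k)$, $V_1 \in \md_\Lambda^{\bd''} (k)$,
and
\[
\Hom_\Lambda (M, U_1) = 0, \qquad \Ext_\Lambda^1 (U_1, V_1) = 0,
\qquad \Ext_\Lambda^2 (N, V_1) = 0.
\]
Since $g$ preserves $\calB$ and the set of regular points of $\calX$,
we may replace $N$ and $\calV$ by their translates under $g^{-1}$ and
assume that $N = U_1 \oplus V_1$.

If $\bd' = 0$, then $\Ext_\Lambda^2 (N, N) = 0$, and $N$ itself is a
regular point of $\calX$ by~(F3).

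If $\bd' \neq 0$, let $\calS$ be as in Section~\ref{sect_sum}.
By~(F1), the pairs $(U, V) \in \calS$ with $\Hom_\Lambda (M, U) = 0$
form an open subset $\calS_1$ of $\calS$. For such a pair the nonzero
module $U$ is not a direct summand of $M$, so $U \oplus V \in \calB$.
Hence
\[
\calS_0 = \{ (U, V) \in \calS_1 \mid U \oplus V \in \calV \}
\]
is open in $\calS$, and it contains $(U_1, V_1)$.
Proposition~\ref{prop_sum} yields a pair $(U, V) \in \calS_0$ such
that $U \oplus V$ is a regular point of $\calX$. This point lies in
$\calV$, as required. \qed

\begin{thebibliography}{99}

\bibitem{ASS2006}
I.~Assem, D.~Simson, and A.~Skowro\'nski,
\emph{Elements of the Representation Theory of Associative Algebras.
Vol.~1}, London Math. Soc. Stud. Texts, vol.~65, Cambridge Univ.
Press, 2006.

\bibitem{Bakke1988}
\O.~Bakke,
\emph{Some characterizations of tilted algebras},
Math. Scand. \textbf{63} (1988), 43--50.

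\bibitem{Bobinski2009}
G.~Bobi\'nski,
\emph{Orbit closures of directing modules are regular in codimension
one}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 211--224;
arXiv:0712.1246.

\bibitem{BobinskiZwara2006}
G.~Bobi\'nski and G.~Zwara,
\emph{Normality of orbit closures for directing modules over tame
algebras}, J. Algebra \textbf{298} (2006), 120--133.

\bibitem{BobinskiZwara2016}
G.~Bobi\'nski and G.~Zwara,
\emph{The closure of the set of periodic modules over a concealed
canonical algebra is regular in codimension one}, arXiv:1612.09164.

\bibitem{CBS2002}
W.~Crawley-Boevey and J.~Schr\"oer,
\emph{Irreducible components of varieties of modules},
J. Reine Angew. Math. \textbf{553} (2002), 201--220;
arXiv:math/0103100.

\bibitem{Gabriel1975}
P.~Gabriel,
\emph{Finite representation type is open},
Representations of Algebras, Lecture Notes in Math., vol.~488,
Springer, 1975, pp.~132--155.

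\bibitem{Geiss1996}
Ch.~Gei\ss,
\emph{Geometric methods in representation theory of finite-dimensional
algebras}, Representation Theory of Algebras and Related Topics,
CMS Conf. Proc., vol.~19, Amer. Math. Soc., 1996, pp.~53--63.

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique. IV}, parts 2 and~4,
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{24} (1965) and
\textbf{32} (1967).

\bibitem{HappelRingel1993}
D.~Happel and C.~M.~Ringel,
\emph{Directing projective modules},
Arch. Math. (Basel) \textbf{60} (1993), 237--246.

\bibitem{Slodowy1980}
P.~Slodowy,
\emph{Simple Singularities and Simple Algebraic Groups},
Lecture Notes in Math., vol.~815, Springer, 1980.

\bibitem{Zwara2000}
G.~Zwara,
\emph{Degenerations of finite-dimensional modules are given by
extensions}, Compositio Math. \textbf{121} (2000), 205--218.

\bibitem{Zwara2003}
G.~Zwara,
\emph{An orbit closure for a representation of the Kronecker quiver
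with bad singularities}, Colloq. Math. \textbf{97} (2003), 81--86.

\bibitem{Zwara2005}
G.~Zwara,
\emph{Regularity in codimension one of orbit closures in module
varieties}, J. Algebra \textbf{283} (2005), 821--848;
arXiv:math/0402359.

\end{thebibliography}

\end{document}
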